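\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\be}{\mathbf{e}}
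\newcommand{\br}{\mathbf{r}}
\newcommand{\vt}{\vartheta}
\renewcommand{\a}{\alpha}
\renewcommand{\k}{\kappa}
\begin{document}
\title[Sharp linear stability of KP-II solitons]
{Sharp linear stability of Y-solitons and of general multi-line solitons
for the KP-II equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the KP-II flow linearized around a Y-soliton decays
exponentially on the subspace of Mizumachi's weighted space defined by the
secular conditions. No extra transverse weight is needed, which settles the
open question whether $0$ lies in the resolvent set of the restricted
operator. The decay rate and the range of the weight exponent are optimal.
On the whole weighted space, the norm of the semigroup is comparable to $1+t$.

Moreover, we find the fundamental solution of the equation linearized around
an arbitrary regular multi-line soliton. Using total positivity, we show that
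the propagator maps $L^1$ to $L^\infty$ with norm $O(1+t^{-1})$, uniformly
over the totally nonnegative Grassmannian.
\end{abstract}
\maketitle

\section{Introduction}
The KP-II equation
\begin{equation}\label{eq:KP}
\pd_x\bigl(4\pd_tu+\pd_x^3u+3\pd_x(u^2)\bigr)+3\pd_y^2u=0
\end{equation}
models long water waves with a weak transverse dependence \cite{KP}.
Its regular multi-line solitons are given as follows (see \cite{Ko}).
Let $\k_1<\dots<\k_M$, $\theta(k)=kx+k^2y-k^3t$ and $\theta_j=\theta(\k_j)$.
Let $A$ be a real $N\times M$ matrix of rank $N$ whose maximal minors
$\Delta_I$ are nonnegative, and let $F_r=\sum_jA_{rj}e^{\theta_j}$. Then
\begin{equation}\label{eq:tau}
u=2\pd_x^2\log\tau\,,\qquad
\tau=\Wr(F_1,\dots,F_N)=\sum_{|I|=N}\Delta_IK_Ie^{\theta_I}
\end{equation}
solves \eqref{eq:KP}. Here $\theta_I=\sum_{i\in I}\theta_i$, and $K_I>0$ is the
Vandermonde determinant of $(\k_i)_{i\in I}$. The Y-soliton $u_\mY$ is the
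case $\tau=e^{\theta_1}+e^{\theta_2}+e^{\theta_3}$. We study the linearized
equation
\begin{equation}\label{eq:lin}
4\pd_tv+\pd_x^3v+6\pd_x(uv)+3\pd_x^{-1}\pd_y^2v=0\,,\qquad
\pd_x^{-1}=-\int_x^\infty.
\end{equation}

Exponentially weighted spaces were used for KdV solitons by Pego and Weinstein
\cite{PW}. For a single line soliton of \eqref{eq:KP}, stability and phase
shifts were obtained in \cite{Miz15,Miz19}; see \cite{MT,Po} for approaches by
the Miura transformation. Elastic $2$-line solitons are linearly stable by
\cite{Miz23}. Wu \cite{Wu} derived from inverse scattering an
$L^\infty$-stability theorem for small, smooth and localized perturbations of
multi-line solitons. The long wave modulations of Y-solitons are analyzed in
\cite{WH}.

The closest work is \cite{Miz26}. There Mizumachi proved that $u_\mY$ is
spectrally stable in a space $\calX$ whose weight grows like $e^{\a x}$, for
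small $\a>0$. He also proved exponential decay, at an unspecified rate, under
secular conditions and with an additional weight $e^{\nu y}$, $\nu>0$, on the
upper half plane. For $\nu=0$ he left open whether the restricted operator is
invertible.

In this paper, we prove the decay for $\nu=0$ as well, for all
$0<\a<\k_2-\k_1$, and with the exact rate
\begin{equation}\label{eq:b*}
b_*=\frac\a4\bigl\{(\k_2-\k_1)^2-\a^2\bigr\}\,.
\end{equation}
There is no uniform decay for larger $\a$. We also determine the growth of the
semigroup without secular conditions, and we prove a uniform $L^1$--$L^\infty$
estimate for all solitons \eqref{eq:tau}. The last estimate requires neither
smoothness nor localization of the data. All our results are linear; we do not
address nonlinear stability.

As in \cite{Miz23,Miz26}, the decay is obtained from the linearized Miura
transformation. We apply it to the evolution instead of the eigenvalue problem,
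and invert it by dividing holomorphic functions in tubes over polygons. The
difficulty at the origin of the spectral plane is resolved by a Liouville
theorem for the heat equation. The other two results rest on an explicit
fundamental solution made of products of Jost solutions. This idea goes back to
Sachs \cite{Sa} for KdV. Boiti, Pempinelli and Pogrebkov \cite{BPP1,BPP2} used
such products, and related polygons, for the heat operator with a soliton
potential. The appearance of Airy functions for $u=0$ is classical (see
\cite{KSM}). To bound the fundamental solution, we recognize its most dangerous
part as a bracket for the standard Poisson structure of the Grassmannian
\cite{GSV}.

The paper is organized as follows. In Section~\ref{sec:main}, we introduce the
adjoint eigenfunctions and state the results. In Section~\ref{sec:G}, we
construct the fundamental solution. We apply it to general solitons in
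Section~\ref{sec:multi} and to $u_\mY$ in Section~\ref{sec:spec}. In
Section~\ref{sec:decay}, which does not depend on
Sections~\ref{sec:G}--\ref{sec:spec}, we prove the exponential decay. Two
auxiliary lemmas are proved in the appendices.

\section{Adjoint eigenfunctions and the main results}\label{sec:main}
For $m\in\R^2$, let $L^2_m$ and $H^n_m$ be the spaces of $g$ such that
$e^{m_1x+m_2y}g$ belongs to $L^2$ and $H^n$, respectively. We write
$\hat g(p,q)=\int e^{px+qy}g\,dxdy$, so that $\pd_x$ and $\pd_y$ have the
symbols $-p$ and $-q$. The propagator $S_0(t)$ of \eqref{eq:lin} with $u=0$ has
the symbol $\exp t(p^3/4+3q^2/4p)$. If $\a>0$, $p=\a+i\xi$ and $q=2ap+i\eta$,
then
\begin{equation}\label{eq:free}
\Re\Bigl(\frac{p^3}4+\frac{3q^2}{4p}\Bigr)
=\frac{\a^3}4+3\a a^2-\frac{3\a}4\Bigl(\xi^2+\frac{\eta^2}{|p|^2}\Bigr)\,.
\end{equation}
Hence for $m_1>0$ and $0<t\le1$, the operator $\pd_xS_0(t)$ has norm
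$O(t^{-1/2})$ on $L^2_m$, and it gains a quarter of a derivative at the cost
$O(t^{-3/4})$. Since all derivatives of $u$ are bounded, Duhamel's formula gives
a unique propagator $S(t,s)$ of \eqref{eq:lin} on $L^2_m$. It maps $L^2_m$
boundedly into every $H^n_m$ for $t>s$, and the propagators for different $m$
agree on common data.

Let $\rho_I=\Delta_IK_Ie^{\theta_I}/\tau$. Then $\rho_I\ge0$, $\sum\rho_I=1$,
and each derivative of $\rho_I$ is $O(\rho_I)$ with a constant depending only on
the $\k_j$. The Jost solution and the dual Jost solution are
\begin{equation}\label{eq:Jost}
\Phi(k)=e^{\theta(k)}\sum_I\rho_I\prod_{i\in I}(k-\k_i)\,,\qquad
\Phi^*(l)=e^{-\theta(l)}\sum_I\rho_I\prod_{i\in I}(l-\k_i)^{-1}
\end{equation}
(see \cite{BPP1,Di}). We use the well-known fact (see
\cite[Lemma~2.1]{Miz26}) that $W=\Phi(k)\Phi^*(l)$ satisfies
\begin{equation}\label{eq:adj}
\pd_x(4\pd_tW+\pd_x^3W+6u\pd_xW)+3\pd_y^2W=0\,.
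\end{equation}
This is the adjoint of \eqref{eq:lin}, and also the equation for
$\pd_x^{-1}v$. Let $\Phi_j=\Phi(\k_j)$ and
$\Phi_j^*=\operatorname{Res}_{l=\k_j}\Phi^*(l)$.

Now we turn to $u_\mY$. It is stationary in the coordinates
$\bx=(X,Y)=(x-b_1t,y-b_2t)$, where $b_1=-(\k_1\k_2+\k_2\k_3+\k_3\k_1)$ and
$b_2=\k_1+\k_2+\k_3$. In these coordinates \eqref{eq:lin} reads
$\pd_tv=\mL_\mY v$, where
\[
\mL_\mY=\mL_0-\tfrac32\pd_X(u_\mY\,\cdot)\,,\qquad
\mL_0=-\tfrac14\pd_X^3+b_1\pd_X+b_2\pd_Y-\tfrac34\pd_X^{-1}\pd_Y^2\,.
\]
For $j=2,3$, let $a_{1j}=(\k_1+\k_j)/2$, $c_{1j}=(\k_j-\k_1)^2/4$ and
$z_{1j}=X+2a_{1j}Y$, so that $\theta_j-\theta_1=(\k_j-\k_1)z_{1j}$. For $\a>0$
and $\nu\ge0$, let
\begin{gather*}
m_-=(\a,2\a a_{12})\,,\quad m_+=(\a,2\a a_{13}+\nu)\,,\quad
w=\max(m_-\cdot\bx,\,m_+\cdot\bx)\,,\\
\calX(\nu)=L^2_{m_-}\cap L^2_{m_+}\,,\qquad
\|f\|_{\calX(\nu)}=\|e^wf\|_{L^2}\,,\qquad \calX=\calX(0)\,.
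\end{gather*}
These are the spaces of \cite{Miz26}. Let $\mu=\pd_X\log\tau=\sum\k_j\rho_j$.
We consider, at $t=0$, the adjoint eigenfunctions
\[
V(\beta)=\Phi(\beta)\Phi_1^*=\pd_X\frac{e^{\theta(\beta)}}\tau\,,\quad
\widehat V(\beta)=\Phi_1\Phi^*(\beta)
=(\k_1-\mu)e^{\theta_1-\theta(\beta)}\sum_j\frac{\rho_j}{\beta-\k_j}\,.
\]
Let $\bk_j=(\k_j,\k_j^2)$, $\mT=\conv\{\bk_1,\bk_2,\bk_3\}$, $Q=[m_-,m_+]$ and
\begin{gather*}
\Pi=\{m\mid 0\le m_1\le\a,\ 2a_{12}m_1\le m_2\le2a_{13}m_1+\nu\}\,,\\
D=\{\beta\mid\Re(\beta,\beta^2)\in\inte(Q+\mT)\}\,,\qquad
\widehat D=\{\beta\mid\bk_1-\Re(\beta,\beta^2)\in\inte\Pi\}\,.
\end{gather*}
Suppose that $0<\a<\k_2-\k_1$. Then $\rho_j\le e^{\a z_{1j}}$ for $j=2,3$.
Checking the vertices of $\Pi$, we have
\begin{equation}\label{eq:Pi}
|\k_1-\mu|e^{m\cdot\bx}\lesssim(1-\rho_1)e^{m\cdot\bx}\lesssim e^w
\quad\text{for $m\in\Pi$.}
\end{equation}
Thus $V(\beta)$ for $\beta\in D$, $\widehat V(\beta)$ for $\beta\in\widehat D$,
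and all their derivatives are $O(e^{w-\gamma|\bx|})$ for some
$\gamma=\gamma(\beta)>0$. By \eqref{eq:adj}, the closed subspace
\[
\calX_\mY(\nu)=\Bigl\{f\in\calX(\nu)\Bigm|
\int fV(\beta)\,d\bx=0\text{ on $D$},\
\int f\widehat V(\beta)\,d\bx=0\text{ on $\widehat D$}\Bigr\}
\]
is invariant under $e^{t\mL_\mY}$. Finally, let
\[
\nu_*=\min\Bigl\{(\k_3-\k_2)(\k_2-\k_1-\a),\ \a(\k_3-\k_1-\a),\
\frac\a3(\k_2+\k_3-2\k_1)\Bigr\}>0\,.
\]

\begin{theorem}\label{thm:decay}
Let $b_*$ be as in \eqref{eq:b*}.
\begin{itemize}
\item[(i)] Let $0<\a<\k_2-\k_1$ and $0\le\nu<\nu_*$. There is a $K>0$ such that
\[
\|e^{t\mL_\mY}f\|_{\calX(\nu)}\le Ke^{-b_*t}\|f\|_{\calX(\nu)}
\quad\text{for $f\in\calX_\mY(\nu)$ and $t\ge0$.}
\]
In particular, the restriction of $\mL_\mY$ to $\calX_\mY(0)$ has its spectrum
in $\{\Re\lambda\le-b_*\}$ and is invertible.
\item[(ii)] For all $\a>0$, $\nu\ge0$ and $t\ge0$,
\[
\sup_f\|e^{t\mL_\mY}f\|_{\calX(\nu)}/\|f\|_{\calX(\nu)}\ge e^{-b_*t}\,,
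\]
where $f\ne0$ ranges over the functions in $C_0^\infty(\R^2)$ that are
orthogonal to all $V(\beta)$ and $\widehat V(\beta)$. Hence neither the rate
nor the range of $\a$ in \textup{(i)} can be improved.
\end{itemize}
\end{theorem}

\begin{remark}
For the parameters of \cite{Miz26}, we have $D=D_2\cup D_3(\nu)$ and
$\widehat D=D_1(\nu)\cap\{\Re\beta<\k_1\}$ in the notation of that paper, and
$\widehat D=D_1(0)$ if $\nu=0$. By \cite[Corollary~4.9]{Miz26}, the three
families of orthogonality conditions used there imply $f\in\calX_\mY(\nu)$. So
(i) contains \cite[Theorems~2.3 and 6.5]{Miz26} and answers the question on
$\lambda=0$ raised there. We do not claim that $\nu_*$ is optimal.
\end{remark}

\begin{theorem}\label{thm:spec}
Let $0<\a<\k_2-\k_1$. There is a $C>0$ such that
\[
C^{-1}(1+t)\le\|e^{t\mL_\mY}\|_{B(\calX)}\le C(1+t)\quad\text{for $t\ge0$.}
\]
In particular, $\sigma(\mL_\mY)\subset\{\Re\lambda\le0\}$ on $\calX$.
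\end{theorem}

\begin{theorem}\label{thm:multi}
Let $u$ be any soliton \eqref{eq:tau}. Then for $t>s$ and
$f\in C_0^\infty(\R^2)$,
\[
\|S(t,s)f\|_{L^\infty}\le C\Bigl(1+\frac1{t-s}\Bigr)\|f\|_{L^1}\,,
\]
where $C$ depends only on $\k_1,\dots,\k_M$.
\end{theorem}

The term $1/(t-s)$ is already present for $u=0$, and the constant term is
needed for $u_\mY$ (see Remark~\ref{rem:limit}).

\section{The fundamental solution of the linearized equation}\label{sec:G}
In Sections~\ref{sec:G} and \ref{sec:multi}, constants do not depend on $A$. A
prime denotes evaluation at $(x',y',s)$, and $T=t-s>0$. Let
\[
\Psi=\frac1{2\pi i}\int_\Gamma\Phi(k)\Phi^*(k)'\,dk\,,\quad
\Psi^*=\frac1{2\pi i}\int_{\Gamma^*}\Phi^*(l)\Phi(l)'\,dl\,,\quad
G=-2\pd_x(\Psi\Psi^*)\,.
\]
Here $\Gamma$ runs from $\infty e^{-2\pi i/3}$ to $\infty e^{2\pi i/3}$ and
passes to the right of all $\k_j$, while $\Gamma^*$ runs from
$\infty e^{-\pi i/3}$ to $\infty e^{\pi i/3}$ and passes to the left of them.

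\begin{proposition}\label{prop:G}
For $f\in C_0^\infty(\R^2)$ and $t>s$, we have
$S(t,s)f=\int Gf(x',y')\,dx'dy'$.
\end{proposition}

To prove Proposition~\ref{prop:G}, we first estimate $\Psi$ and $\Psi^*$. Let
$W_r$ be $(-1)^{N-r}$ times the Wronskian of $F_1,\dots,F_N$ with $F_r$
omitted. By \eqref{eq:Jost} and the Cauchy--Binet formula,
\begin{equation}\label{eq:Wr}
\tau\Phi_j=\Wr(F_1,\dots,F_N,e^{\theta_j})\,,\qquad
\tau\Phi_j^*=\sum_rA_{rj}W_r\,.
\end{equation}
Since $\sum_jA_{rj}\Phi_j=0$, we obtain the bilinear identity
\begin{equation}\label{eq:bilinear}
\sum_j\Phi_j(\Phi_j^*)'=\sum_j\Phi_j^*\Phi_j'=0\,.
\end{equation}
Let $\vt(k)=\theta(k)-\theta(k)'$ and $\vt_j=\vt(\k_j)$. By \eqref{eq:Jost},
\[
\Phi(k)\Phi^*(k)'=e^{\vt(k)}\Bigl(1+\sum_j\frac{r_j}{k-\k_j}\Bigr),\quad
\Phi^*(l)\Phi(l)'=e^{-\vt(l)}\Bigl(1+\sum_j\frac{r_j^*}{l-\k_j}\Bigr),
\]
where $r_j$ and $r_j^*$ are linear combinations of the $\rho_I\rho_J'$ and are
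therefore bounded with their derivatives. Let
\[
\eps=(3T)^{-1/3}\,,\quad k_0=\frac{y-y'}{3T}\,,\quad
\zeta=\eps(x-x'+3Tk_0^2)\,,\quad \lambda_j=\frac{\k_j-k_0}\eps\,.
\]
Then $\vt(k_0+\eps\lambda)=\vt(k_0)+\zeta\lambda-\lambda^3/3$. Substituting
$k=k_0+\eps\lambda$ and $l=k_0-\eps\lambda$, we have $\Psi\Psi^*=\psi\psi^*$,
where
\begin{equation}\label{eq:psi}
\begin{aligned}
\psi&=e^{-\vt(k_0)}\Psi=\eps\Ai(\zeta)+\sum_jr_j\mI(\zeta,\lambda_j)\,,\\
\psi^*&=e^{\vt(k_0)}\Psi^*=\eps\Ai(\zeta)-\sum_jr_j^*\mI(\zeta,-\lambda_j)\,,
\end{aligned}
\end{equation}
and
\[
\mI(\zeta,\lambda_0)=\frac1{2\pi i}
\int_{\infty e^{-2\pi i/3}}^{\infty e^{2\pi i/3}}
\frac{e^{\zeta\lambda-\lambda^3/3}}{\lambda-\lambda_0}\,d\lambda\,,
\]
the path passing to the right of $\lambda_0\in\R$.

For $\zeta>1$, let $\delta=\eps\sqrt\zeta$, $k_\pm=k_0\pm\delta$ and
$\Lambda=\frac23\zeta^{3/2}=2T\delta^3$. The cubic $\vt$ increases on
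$[k_-,k_+]$ and decreases elsewhere. We have $\vt(k_\pm)=\vt(k_0)\pm\Lambda$
and
\begin{equation}\label{eq:cubic}
\vt(k_-+h)-\vt(k_-)=\vt(k_+)-\vt(k_+-h)=Th^2(3\delta-h)\,.
\end{equation}
Let
\begin{gather*}
R_j=e^{\vt_j-\vt(k_0)}r_j=e^{-\vt(k_0)}\Phi_j(\Phi_j^*)'\,,\qquad
R=\sum_{\k_j>k_-}R_j\,,\\
R_j^*=e^{\vt(k_0)-\vt_j}r_j^*=e^{\vt(k_0)}\Phi_j^*\Phi_j'\,,\qquad
R^*=\sum_{\k_j<k_+}R_j^*\,.
\end{gather*}
The ranges of summation are held fixed whenever we differentiate $R$ or $R^*$.

\begin{lemma}\label{lem:G}
Let $L=\k_M-\k_1$ and
$\mathcal E=|\psi-\eps\Ai(\zeta)|+|\psi^*-\eps\Ai(\zeta)|$.
\begin{itemize}
\item[(i)] If $\zeta\le1$, then $\mathcal E\lesssim\la\zeta\ra^{-1/4}$ and
$|G|\lesssim(1+\eps)^3$.
\item[(ii)] If $\zeta>1$ and $\delta\ge6L$, then
$\mathcal E\lesssim e^{-\Lambda/2}$ and $|G|\lesssim(1+\eps)^3e^{-\Lambda/2}$.
\item[(iii)] If $\zeta>1$ and $\delta<6L$, then $\mathcal E\lesssim e^\Lambda$
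and
\[
|G-2\pd_x(RR^*)|\lesssim(1+\eps)^2e^{-\Lambda}
\Bigl\{e^{-\Lambda}+\sum_{n=0,1}(|\pd_x^nR|+|\pd_x^nR^*|)\Bigr\}
\lesssim(1+\eps)^2\,.
\]
Moreover, $R=R^*=0$ unless $|k_0|\lesssim1$.
\end{itemize}
\end{lemma}
\begin{proof}
Note that $\pd_x\zeta=\eps$ and that $\lambda_j$ does not depend on $x$. Let
$\zeta\le1$. By \eqref{eq:psi}, Lemma~\ref{lem:Airy} and the standard bounds for
$\Ai$, we have $\mathcal E\lesssim\la\zeta\ra^{-1/4}$,
$|\psi|\lesssim(1+\eps)\la\zeta\ra^{-1/4}$ and
$|\pd_x\psi|\lesssim(1+\eps)^2\la\zeta\ra^{1/4}$. The same holds for $\psi^*$,
and (i) follows.

Let $\zeta>1$. By Lemma~\ref{lem:Airy}, $\psi=\psi_0+R$ and
$\psi^*=\psi_0^*-R^*$, where
\[
|\psi_0-\eps\Ai(\zeta)|\lesssim e^{-\Lambda}\,,\quad
|\psi_0|\lesssim(1+\eps)e^{-\Lambda}\,,\quad
|\pd_x\psi_0|\lesssim(1+\eps)(1+\delta)e^{-\Lambda}\,,
\]
and likewise for $\psi_0^*$. By \eqref{eq:bilinear}, $R=0$ unless
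$\k_1\le k_-<\k_M$. In that case the terms of $R$ have $h=\k_j-k_-\in(0,L]$ and
$|\k_j-k_0|\le\delta+L$. Hence by \eqref{eq:cubic},
\[
|\pd_x^nR|\lesssim(1+\delta)^n
\exp\bigl(-\Lambda+\min\{2\Lambda,\,3TL^2\delta\}\bigr)
\quad\text{for $n=0,1$.}
\]
Similarly, $R^*=0$ unless $\k_1<k_+\le\k_M$, and $R^*$ obeys the same bound.
This gives (iii). If $\delta\ge6L$, then $3TL^2\delta\le\Lambda/2$. Since
$\delta\lesssim\eps e^{\Lambda/2}$, we have (ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:G}]
Fix $\a>0$ and $T_0>0$, and let $T\le T_0$. Using
$\int e^{p\zeta}\Ai(\zeta)^2d\zeta=e^{p^3/12}/(2\sqrt{\pi p})$ for $\Re p>0$
(see \cite{Ok}) and a Gaussian integral in $y$, we find that the transform of
$-2\eps^2\Ai(\zeta)^2$ in $(x-x',y-y')$ is $-p^{-1}\exp T(p^3/4+3q^2/4p)$. So
$-2\eps^2\Ai(\zeta)^2$ is the kernel of $\pd_x^{-1}S_0(T)$.

Since $T\le T_0$, we have $\eps\gtrsim1$, and $\Lambda\lesssim1$ in the case
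(iii) of Lemma~\ref{lem:G}. Thus
$|\psi\psi^*-\eps^2\Ai(\zeta)^2|\lesssim\eps\Theta(\zeta)$, where
$\Theta=\la\zeta\ra^{-1/2}$ for $\zeta\le1$ and $\Theta=e^{-\Lambda}$ for
$\zeta>1$. Moreover,
\[
\int e^{\a(x-x')}\eps\Theta(\zeta)\,dxdy
=\int e^{\a\zeta/\eps}\Theta(\zeta)\,d\zeta\int e^{-\a y^2/3T}dy
\lesssim\eps^{1/2}T^{1/2}\lesssim T^{1/3}\,.
\]
By Young's inequality, $W(t)=-2\int\Psi\Psi^*f\,dx'dy'$ is bounded in
$L^2_{(\a,0)}$ and tends to $\pd_x^{-1}f$ as $t\downarrow s$. It solves
\eqref{eq:adj}, being a superposition of the products $\Phi(k)\Phi^*(l)$. Since
$\pd_x$ is injective on $e^{-\a x}\mathcal S'$, it follows that
\[
W(t)=S_0(t-s)\pd_x^{-1}f
-\frac32\int_s^tS_0(t-t_1)\{\pd_x(uW)-(\pd_xu)W\}(t_1)\,dt_1\,.
\]
This equation has only one bounded solution, by Gronwall's inequality. Hence
$W=\pd_x^{-1}S(t,s)f$.
\end{proof}

\section{Linear stability of multi-line solitons}\label{sec:multi}
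Each of $R$ and $R^*$ can be as large as $e^\Lambda$. In this section, we use
the signs of the minors of $A$ to bound their product.

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
By Proposition~\ref{prop:G} and Lemma~\ref{lem:G}, it suffices to show that
$|\pd_x(RR^*)|\lesssim1$ for $\zeta>1$. Let
\[
\mathcal P=\sum_{i,j}\sgn(i-j)R_iR_j^*\,.
\]
Let $\chi_{ij}=1$ if $\k_i>k_-$ and $\k_j<k_+$, and $\chi_{ij}=0$ otherwise. By
\eqref{eq:bilinear},
\[
2RR^*-\mathcal P
=\sum_{i,j}\{2\chi_{ij}-1-\sgn(i-j)\}\,e^{\vt_i-\vt_j}r_ir_j^*\,.
\]
We claim that the coefficient vanishes if $\vt_i>\vt_j$. Indeed, if
$\chi_{ij}=1$ and $i<j$, then $k_-<\k_i<\k_j<k_+$. If $\chi_{ij}=0$ and $i>j$,
then $\k_j<\k_i\le k_-$ or $k_+\le\k_j<\k_i$. In all these cases $\vt_i<\vt_j$,
which proves the claim. Hence $|\pd_x(2RR^*-\mathcal P)|\lesssim1$.

It remains to bound $\pd_x\mathcal P$. Let
$\omega=\sum_I\Delta_Ie_I\in\bigwedge^N\R^M$ be the exterior product of the rows
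of $A$. Let $\ell$ be the linear form given by $\ell(e_I)=K_Ie^{\theta_I}$, so
that $\tau=\ell(\omega)$. Let the matrix unit $E_{ij}$, which maps $e_j$ to
$e_i$, act on $\bigwedge^N\R^M$ as a derivation. Then
$\ell(E_{ij}\omega)=\sum_rA_{rj}\tau_{r,i}$, where $\tau_{r,i}$ is the Wronskian
$\tau$ with $F_r$ replaced by $e^{\theta_i}$. Jacobi's identity for Wronskians
gives
\[
\pd_x(\tau_{r,i}/\tau)=W_r\Wr(F_1,\dots,F_N,e^{\theta_i})/\tau^2\,.
\]
Thus $\Phi_i\Phi_j^*=\pd_x\{\ell(E_{ij}\omega)/\tau\}$ by \eqref{eq:Wr}. Since
$R_iR_j^*=\Phi_i\Phi_j^*\,(\Phi_j\Phi_i^*)'$,
\[
\mathcal P=\pd_x\pd_{x'}
\frac{(\ell\otimes\ell')\bigl(\br(\omega\otimes\omega)\bigr)}{\tau\tau'}\,,
\qquad \br=\sum_{i,j}\sgn(i-j)E_{ij}\otimes E_{ji}\,.
\]
By Lemma~\ref{lem:Plucker}, the quotient equals
$\sum_{I,J}C_{IJ}\rho_I\rho_J'$ with constants $|C_{IJ}|\le M(M-1)$. All its
derivatives are bounded, and the proof is complete.
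\end{proof}

\section{Spectral stability of $u_\mY$}\label{sec:spec}
Since $\tau$ dominates every weighted geometric mean of $e^{\theta_1}$ and
$e^{\theta_3}$, we have $\rho_2\le e^{-(\k_2-\k_1)(\k_3-\k_2)Y}$. On the other
hand, $w-\a z_{12}=\{\a(\k_3-\k_2)+\nu\}\max(Y,0)$. Therefore
\begin{equation}\label{eq:rho2}
\rho_2e^w\le e^{\a z_{12}}
\quad\text{if $0<\a<\k_2-\k_1$ and $0\le\nu<\nu_*$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:spec}]
Let $\nu=0$, $s=0$ and $t\ge1$. We denote by $\gamma$ various small positive
constants. For the upper bound, we estimate the integral operator with the
kernel $e^{w-w'}|G|$ on $L^2$. We have
$w-w'\le\a\max_{n=2,3}(z_{1n}-z_{1n}')$ and
\begin{equation}\label{eq:dz}
z_{1n}-z_{1n}'=\frac{\vt_n-\vt_1}{\k_n-\k_1}
=\pd_k\vt(a_{1n})-c_{1n}t
=\frac\zeta\eps-3t(k_0-a_{1n})^2-c_{1n}t\,.
\end{equation}
Note that $\zeta/\eps=3t\delta^2$ if $\zeta>1$, and that $\a<L$. So in the cases
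(i) and (ii) of Lemma~\ref{lem:G},
\[
e^{w-w'}|G|\lesssim e^{2\a/\eps-\a c_{12}t}
\sum_ne^{-\a|\zeta|/\eps-3\a t(k_0-a_{1n})^2}\,.
\]
The right side is a convolution kernel whose $L^1$-norm is bounded in $t$. In
the case (iii), $x-x'$ ranges over an interval of length $O(t)$ for each $y-y'$.
Since $3\a\delta^2-4\delta^3\le\a^3/4$, the term $e^{w-w'-2\Lambda}$ is
dominated by a convolution kernel of $L^1$-norm $O(t^{3/2}e^{-b_*t})$.

The remaining terms vanish unless $|\bx-\bx'|\lesssim t$. Since
$\Phi_j^*=1/\tau$ and $\Phi_j=\sum_n(\k_j-\k_n)e^{\theta_j+\theta_n}/\tau$,
\begin{align*}
R&=e^{-\vt(k_0)}\sum_{\k_n\le k_-<\k_j}(\k_j-\k_n)
\frac{e^{\theta_n+\theta_j}}{\tau\tau'}\,,\\
R^*&=e^{\vt(k_0)}\sum_{\k_n<k_+\le\k_j}(\k_n-\k_j)
\frac{e^{\theta_n'+\theta_j'}}{\tau\tau'}\,.
\end{align*}
Recall that $\vt\le\vt(k_+)$ on $[k_-,\infty)$ and $\vt\ge\vt(k_-)$ on
$(-\infty,k_+]$. Hence $e^{-\Lambda}R$, $e^{-\Lambda}R^*$, $RR^*$ and the
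derivatives occurring in Lemma~\ref{lem:G}(iii) are bounded by sums of the
following terms, where $n\le2$ and $j\ge2$:
\[
\text{(a)}\quad\rho_n\rho_j'\ \text{ with $\k_n\le k_-$},\qquad
\text{(b)}\quad e^{\vt(k_-)-\vt_n}\rho_n\rho_j'\ \text{ with $\k_n<k_+$}.
\]
We claim that each of them, multiplied by $e^{w-w'}$, is
$O(e^{-\gamma t}+e^{-\gamma|w|-\gamma|w'|})$. Since $\a<\k_2-\k_1$, we have
$\rho_1e^w\le e^{-\gamma|w|}$ and $\rho_j'e^{-w'}\le e^{-\gamma|w'|}$. This
settles the case $n=1$.

Let $n=2$. By \eqref{eq:rho2}, $\rho_2e^{w-w'}\le e^{\a(z_{12}-z_{12}')}$. In the
case (a), $\pd_k\vt(a_{12})\le0$, and the claim follows from \eqref{eq:dz}. In
the case (b), let $\sigma=\a/(\k_2-\k_1)\in(0,1)$. By \eqref{eq:cubic},
$\vt_i-\vt(k_-)\ge t|\k_i-k_-|^3/2$ for $i=1,2$. Hence
\[
\vt(k_-)-\vt_2+\a(z_{12}-z_{12}')
=\vt(k_-)-\sigma\vt_1-(1-\sigma)\vt_2\le-\gamma t\,.
\]
This proves the claim. By Schur's test, these terms contribute
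$O(t^2e^{-\gamma t}+t)$, and the upper bound follows.

Next, we prove the lower bound. In the moving coordinates,
\[
\vt(k)=t\prod_j(\k_j-k)-t\k_1\k_2\k_3+k(X-X')+k^2(Y-Y')\,.
\]
If $|\bx-\bx'|\le\gamma t$ and $t$ is large, then $k_-$ and $k_+$ stay in
compact subsets of $(\k_1,\k_2)$ and $(\k_2,\k_3)$, respectively. So $R=-R_1$,
$R^*=-R_3^*$, and $e^{-\Lambda}(|R|+|R^*|)\lesssim e^{-\gamma t}$ by
\eqref{eq:cubic}, and likewise for the derivatives. Since
$\Phi_j/\tau=\pd_X\rho_j$, Lemma~\ref{lem:G}(iii) gives
\begin{equation}\label{eq:limit}
G=2\,\pd_X^2\rho_1(\bx)\,\pd_X\rho_3(\bx')+O(e^{-\gamma t})\,.
\end{equation}
Let $f$ be the characteristic function of
$\Sigma=\{|z_{13}|\le1,\ 0\le Y\le\gamma_1t\}$ with $\gamma_1\ll\gamma$. On
$\Sigma$, $w$ is bounded and $\pd_X\rho_3\gtrsim1$. Moreover,
$\|\pd_X^2\rho_1\|_{L^2(\Sigma)}\gtrsim t^{1/2}$. Thus
$\|f\|_\calX\lesssim t^{1/2}$ and $\|e^{t\mL_\mY}f\|_\calX\gtrsim t^{3/2}$ for
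large $t$. For bounded $t$, the lower bound follows from
Theorem~\ref{thm:decay}(ii).
\end{proof}

\begin{remark}\label{rem:limit}
By \eqref{eq:limit}, for $f\in C_0^\infty$ the solution $e^{t\mL_\mY}f$
converges locally uniformly, at an exponential rate, to
$2(\int f\pd_X\rho_3\,d\bx)\,\pd_X^2\rho_1$. This limit is an infinitesimal
translation of $u_\mY$ along the line $\theta_2=\theta_3$.
\end{remark}

\section{Proof of Theorem~\ref{thm:decay}}\label{sec:decay}
In this section we work in the moving coordinates and write
$\theta_j=\bk_j\cdot\bx$. Until the proof of (ii), we assume that
$0<\a<\k_2-\k_1$ and $0\le\nu<\nu_*$. We parametrize $(p,q)$, $p\ne0$, by
$p=l-k$ and $q=l^2-k^2$, so that $e^{-pX-qY}$ is $e^{\theta(k)-\theta(l)}$ at
$t=0$. The heat operators
\[
\mG_j^\pm=\pd_Y\pm\pd_X^2-2\k_j\pd_X
\]
have the symbols $\pm p^2+2\k_jp-q$. These equal $-2p(k-\k_j)$ for $\mG_j^+$ and
$-2p(l-\k_j)$ for $\mG_j^-$.

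Let $\Omega$ be the symbol of $\mL_0$, and let $c(a)=b_1+2b_2a-3a^2$. By
\eqref{eq:free},
\begin{equation}\label{eq:Omega}
\Re\Omega=-\a\Bigl(c(a)-\frac{\a^2}4\Bigr)
-\frac{3\a}4\Bigl(\xi^2+\frac{\eta^2}{|p|^2}\Bigr)
\quad\text{on $(\a,2\a a)+i\R^2$.}
\end{equation}
Write $m_\pm=(\a,2\a a_\pm)$. Then $c(a_-)=c_{12}$, and $\nu<\nu_*$ implies that
\begin{equation}\label{eq:a+}
c(a_+)>c_{12}\,,\qquad a_+<\k_3-\a/2\,.
\end{equation}
We need three lemmas. The first one uses Malgrange's division argument.

\begin{lemma}\label{lem:div}
Let $P\subset\R^2$ be a compact convex polygon with nonempty interior, and let
$\|g\|_P:=\sup_{m\in P}\|g\|_{L^2_m}<\infty$. Let $d$ be the symbol of
$\mG=\mG_j^\pm$. Suppose that $\hat g$ vanishes at the zeros of $d$ in
$\inte P+i\R^2$. Then there is a function $h$ with $\hat h=\hat g/d$ in this
tube, and $\mG h=g$. If $\be\ne0$, $0<s\le1$ and $m\pm s\be\in P$, then
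\[
\|h\|_{L^2_m}\le C(\be)s^{-2}\|g\|_P\,.
\]
\end{lemma}
\begin{proof}
Since $\pd_qd=-1$, the quotient $H=\hat g/d$ is holomorphic in the tube. Suppose
first that $m\pm s\be\in\inte P$, and let $\Re z=m$. The polynomial
$\pi(\lambda)=d(z+\lambda s\be)$ has degree $n\in\{1,2\}$, and its leading
coefficient has modulus at least $s^2/C(\be)$. The polynomial
$\lambda^n\overline{\pi(1/\bar\lambda)}$ has the same modulus as $\pi$ on
$|\lambda|=1$. Applying the mean value theorem to its product with
$H(z+\lambda s\be)$, we have
\[
|H(z)|\le\frac{C(\be)}{2\pi s^2}
\int_0^{2\pi}|\hat g(z+se^{i\varphi}\be)|\,d\varphi\,.
\]
By the Minkowski inequality and the Plancherel theorem,
$\|H(m+i\,\cdot)\|_{L^2}\le2\pi C(\be)s^{-2}\|g\|_P$. The Paley--Wiener theorem
for tubes \cite[Chapter~III]{SW} now yields $h$ and the estimate. The case of a
segment meeting $\pd P$ follows from Fatou's lemma.
\end{proof}

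The function $h$ need not belong to $L^2_m$ at a vertex $m$ of $P$. The next
lemma shows that this does no harm on a half plane.

\begin{lemma}\label{lem:decay}
In Lemma~\ref{lem:div}, let $\mG$ be one of $\mG_1^+,\mG_2^+,\mG_3^+,\mG_1^-$.
Let $m\in\{m_-,m_+\}$ and $\be\ne0$, and suppose that $m+s\be\in P$ for all small
$s\ge0$. Let $B$ be a Fourier multiplier whose symbol and its derivatives are
polynomially bounded on $m+i\R^2$. Then there is an $n$ such that for $t\ge0$,
\[
\|\min(1,e^{\be\cdot\bx})Be^{t\mL_0}h\|_{L^2_m}
\lesssim e^{-b_*t}\bigl(\|g\|_P+\|g\|_{H^n_m}\bigr)\,.
\]
\end{lemma}
\begin{proof}
Let $\varpi=\{1+\max(0,-\be\cdot\bx)\}^{-3}$. Then
$\min(1,e^{\be\cdot\bx})\lesssim\varpi$, and
$\varpi^2\lesssim\int_0^{s_0}s^5e^{2s\be\cdot\bx}ds$ for any fixed $s_0>0$.
Applying Lemma~\ref{lem:div} at $m+s\be$, we have
$\|\varpi h\|_{L^2_m}\lesssim\|g\|_P$. In particular, $e^{m\cdot\bx}h$ is
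tempered.

On $m+i\R^2$, the symbol $d$ has at most two zeros and $|d|\to\infty$ at
infinity. We claim that $\Re\Omega<-b_*$ at these zeros. For $m=m_+$, this
follows from \eqref{eq:Omega} and \eqref{eq:a+}. For $m=m_-$, we have
$\Re\Omega<-b_*$ except at $(p,q)=m_-$. At this point $k=a_{12}-\a/2$ and
$l=a_{12}+\a/2$ lie in $(\k_1,\k_2)$, so $d\ne0$.

Choose a compactly supported smooth function $\chi$ on $m+i\R^2$ that equals $1$
near the zeros of $d$, such that $\Re\Omega\le-b'<-b_*$ on its support. The part
of $Be^{t\mL_0}h$ localized by $1-\chi$ is the multiplier
$Be^{t\Omega}(1-\chi)/d$ applied to $g$. Its norm in $L^2_m$ is
$O(e^{-b_*t}\|g\|_{H^n_m})$. After conjugation by $e^{m\cdot\bx}$, the part
localized by $\chi$ is a convolution with a kernel $K_t$ satisfying
$\int\la\bx\ra^3|K_t|\,d\bx\lesssim(1+t)^6e^{-b't}$. Since
$\varpi(\bx)\lesssim\la\bx-\bx'\ra^3\varpi(\bx')$, Young's inequality completes
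the proof.
\end{proof}

The third lemma is the Liouville theorem that allows us to take $\nu=0$.

\begin{lemma}\label{lem:Liouville}
If $\pd_YZ=\pd_X^2Z$ on $\R^2$ and $Z/\tau\in\calX$, then $Z=0$.
\end{lemma}
\begin{proof}
Multiplying by $e^{-\theta_1}$ and using $X+2\k_1Y$ in place of $X$, we may
assume that $\k_1=0$. For $n=2,3$, let $\mT_n=\mT-\a(1,\k_n)$. By interior
estimates for the heat equation,
$|Z|+|\pd_XZ|\lesssim\max_{m\in\mT_n}e^{m\cdot\bx}$. The form
\[
\Xi_k=e^{-kX-k^2Y}\{Z\,dX+(\pd_XZ+kZ)\,dY\}
\]
is closed. Let $d_n(k)=\dist(\Re(k,k^2),\mT_n)$. If $d_n(k)>0$, the directions
$\be$ with $\Re(k,k^2)\cdot\be>\max_{m\in\mT_n}m\cdot\be$ form a nonempty open
convex cone. By Stokes' theorem, $\mathcal F_n(k)=\int_{\R_+\be}\Xi_k$ is the
same for all these $\be$. It is holomorphic in $\{d_n>0\}$, and
\begin{equation}\label{eq:Fn}
|\mathcal F_n(k)|\lesssim(1+|k|)/d_n(k)\,.
\end{equation}
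For large $\Re k$, both $\mathcal F_2$ and $\mathcal F_3$ equal
$\int_0^\infty e^{-kX}Z(X,0)\,dX$.

Next, we locate the sets $\{d_n=0\}$. Write $k=s+ir$, and let
$s=\gamma_n(r):=\k_n/2-(\k_n^2/4+r^2)^{1/2}$ be the left branch of the hyperbola
$\Re(k^2-\k_nk)=0$. We have $\gamma_2(r)<\gamma_3(r)$ for $r\ne0$. The triangle
$\mT_3$ lies below the line $m_2=\k_3m_1$, so $d_3(k)=0$ implies
$s\ge\gamma_3(r)$. The triangle $\mT_2$ lies above the line $m_2=\k_2m_1$, so
$d_2(k)=0$ implies $s\le\gamma_2(r)$ or $s\ge\k_2$.

The latter case does not occur. Indeed, since $\a<\k_2$, the vertices
$\bk_j-\a(1,\k_2)$, $j=2,3$, lie strictly above the parabola $m_2=m_1^2$. Hence
so does the part of $\mT_2$ where $m_1\ge\k_2-\a$. But $\Re(k,k^2)$ never lies
strictly above the parabola.

For large $|k|$, we have $d_n(k)\gtrsim|k|$. Thus, for a large $r_0$,
$\mathcal F_2$ is holomorphic outside $\{|k|\le r_0,\ s\le\gamma_2(r)\}$, and
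$\mathcal F_3$ is holomorphic outside $\{|k|\le r_0,\ s\ge\gamma_3(r)\}$. These
two sets meet only at $0$, and the complement of their union is connected. So
$\mathcal F_2$ and $\mathcal F_3$ define one holomorphic function $\mathcal F$ on
$\C\setminus\{0\}$. It is bounded at infinity by \eqref{eq:Fn}.

Let $\ell_2=\Re(\k_2k-k^2)$ and $\ell_3=\Re(k^2-\k_3k)$. If $k$ is small and
$\ell_n>0$, then $\mathcal F=\mathcal F_n$ and $d_n\gtrsim\ell_n$. Moreover,
$\max(\ell_2,\ell_3)\gtrsim|k|^2$ for small $k$. This is clear if
$|s|\ge|r|/2$, and otherwise it follows from
$\k_3\ell_2+\k_2\ell_3=(\k_3-\k_2)(r^2-s^2)$. Hence $\mathcal F$ has at most a
double pole at $0$. Since $\mathcal F(k)\to0$ as $k\to+\infty$, it is a linear
combination of $k^{-1}$ and $k^{-2}$, and $Z(X,0)$ is affine for $X>0$.

The same holds for every translate of $Z$. So $\pd_YZ=\pd_X^2Z=0$, and $Z$ is an
affine function of $X$. As $Z$ is square integrable on $\{|z_{13}|<1,\ Y>0\}$, it
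vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}\,\textup{(i)}]
Let $\|f\|_n=\|f\|_{H^n_{m_-}}+\|f\|_{H^n_{m_+}}$. The semigroup is bounded for
$t\le1$, smoothing, and preserves $\calX_\mY(\nu)$. So it suffices to prove that
\begin{equation}\label{eq:goal}
\|e^{t\mL_\mY}f\|_{\calX(\nu)}\lesssim e^{-b_*t}\|f\|_n
\end{equation}
for some $n$ and for those $f\in\calX_\mY(\nu)$ whose derivatives all lie in
$\calX(\nu)$. Fix $m_0=(\a,2\a a_0)$ with $a_-<a_0<\min(a_+,\k_2-\a/2)$, and let
$H^\infty_{m_0}=\bigcap_nH^n_{m_0}$.

\smallskip
\emph{Step 1. The Miura transformation.}
For $j=1,2,3$, let $P_j=Q+\mT-\bk_j$ and $g_j=\rho_j\pd_Xf$. Then
$\|g_j\|_{P_j}\lesssim\|f\|_1$, because $\rho_je^{\theta_i-\theta_j}=\rho_i\le1$.
The symbol of $\mG_j^+$ vanishes exactly at the points $(\beta,\beta^2)-\bk_j$,
where $\hat g_j=-\int fV(\beta)\,d\bx$. By the secular conditions on $D$,
Lemma~\ref{lem:div} gives $h_j$ with $\mG_j^+h_j=g_j$. Applying the lemma with
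$\be=(0,1)$ to the derivatives of $g_j$, we see that $h_j\in H^\infty_{m_0}$.

The transform of $e^{-\theta_j}h_j$ is that of $\tau^{-1}\pd_Xf$ divided by
$p^2-q$, whatever $j$ is. Hence $h_j=\rho_jh$ with $h=h_1+h_2+h_3$. Summing the
equations $\mG_j^+h_j=g_j$, we obtain
\begin{equation}\label{eq:Miura}
f=\mM h\,,\qquad\mM:=\pd_X^{-1}\pd_Y+\pd_X-2\mu\,.
\end{equation}
Since $\pd_Y\tau=\pd_X^2\tau$, it follows that
\begin{equation}\label{eq:U}
U:=f-2\pd_Xh=\tau^{-1}(\pd_Y-\pd_X^2)(\tau\pd_X^{-1}h)\,.
\end{equation}

\smallskip
\emph{Step 2. Solution of $\mG_i^-\phi_i=U$.}
On $(\a,2\a a)+i\R^2$, the symbol of $\mG_i^-$ has the real part
$\xi^2+2\a(\k_i-\a/2-a)$. By \eqref{eq:a+}, $\mG_3^-$ is invertible on $L^2_m$ for
$m$ near $Q$, and $\mG_2^-$ is invertible on $L^2_m$ for $m$ near $[m_-,m_0]$. We
set
\begin{equation}\label{eq:phi23}
\phi_i=(\mG_i^-)^{-1}f-2\sum_j\pd_X(\mG_i^-)^{-1}h_j\quad\text{for $i=2,3$.}
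\end{equation}
For $i=1$, let $J_j=(\pd_X+\k_1-\k_j)^{-1}$, which is bounded on $L^2_m$
uniformly for $m_1\ge\a/2$. We have $\mG_1^--\mG_j^+=-2\pd_XJ_j^{-1}$ and
$J_j^{-1}(\rho_jf)=g_j+(\k_1-\mu)\rho_jf$. Therefore
\begin{equation}\label{eq:g0}
U=\mG_1^-\sum_jJ_jh_j+g_0\,,\qquad g_0:=\sum_jJ_j\{(\k_1-\mu)\rho_jf\}\,.
\end{equation}
Let $P_0=\Pi\cap\{m_1\ge\a/2\}$. By \eqref{eq:Pi},
$\|g_0\|_{P_0}\lesssim\|f\|_0$, and similarly for the derivatives. The symbol of
$\mG_1^-$ vanishes exactly at the points $\bk_1-(\beta,\beta^2)$. There $J_j$ has
the symbol $(\beta-\k_j)^{-1}$, so that $\hat g_0=\int f\widehat V(\beta)\,d\bx$.
By the secular conditions on $\widehat D$, Lemma~\ref{lem:div} gives
$h_0\in H^\infty_{m_0}$ with $\mG_1^-h_0=g_0$. We set
\begin{equation}\label{eq:phi1}
\phi_1=h_0+\sum_jJ_jh_j\,.
\end{equation}
Then $\phi_i\in H^\infty_{m_0}$ and $\mG_i^-\phi_i=U$ for $i=1,2,3$.

\smallskip
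\emph{Step 3. An explicit solution.}
Let
\begin{equation}\label{eq:v}
v(t)=\pd_X\sum_i\rho_i\mM e^{t\mL_0}\phi_i
=e^{t\mL_0}U+2\pd_X^2\sum_i\rho_ie^{t\mL_0}\phi_i\,.
\end{equation}
The second equality follows from $\pd_X\rho_i=(\k_i-\mu)\rho_i$ and
$\mM=\pd_X^{-1}\mG_i^-+2(\pd_X+\k_i-\mu)$. We have
$\mM e^{-pX-qY}=2(k-\mu)e^{-pX-qY}$ and $\hat U=-2p(l-\k_i)\hat\phi_i$. So by
Fourier inversion and \eqref{eq:Jost},
\[
v(t)=-\frac1{4\pi^2}\,\pd_X\int_{m_0+i\R^2}
\Phi(k)\Phi^*(l)\frac{\hat U(p,q)}p\,d\xi d\eta\,.
\]
The integral converges absolutely with all its derivatives, since
$\phi_i\in H^\infty_{m_0}$. By \eqref{eq:adj}, $v$ solves $\pd_tv=\mL_\mY v$ in
$L^2_{m_0}$.

\smallskip
\emph{Step 4. Decay of $v$.}
We substitute \eqref{eq:phi23} and \eqref{eq:phi1} into the first expression in
\eqref{eq:v}. In the terms containing $h_j$ with $j\ge1$, we use
\[
\mM=\pd_X^{-1}\mG_j^++2\sum_{j'\ne j}(\k_j-\k_{j'})\rho_{j'}\,.
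\]
Then $|v(t)|$ is bounded by a finite sum of constant multiples of
\[
\rho_i|Be^{t\mL_0}g|\,,\qquad
\rho_i\rho_{j'}|Be^{t\mL_0}h_j|\quad(j'\ne j)\,,\qquad
\rho_1|Be^{t\mL_0}h_0|\,,
\]
where $g\in\{f,g_1,g_2,g_3\}$. In each term, the symbol of $B$ is holomorphic and
polynomially bounded in the tube over a convex neighborhood of $Q$, or of
$[m_-,m_0]$ when the prefactor $\rho_i$ is $\rho_2$. Thus $Be^{t\mL_0}$ is the
convolution with one and the same distribution for all weights in that
neighborhood, and we may compute it with any of them.

For $i=1,3$, we use $e^w\le e^{m_-\cdot\bx}+e^{m_+\cdot\bx}$. For $i=2$, we use
\eqref{eq:rho2}, so that only $m_-$ occurs. The terms of the first type are then
$O(e^{-b_*t}\|f\|_n)$ in $\calX(\nu)$ by \eqref{eq:Omega} and \eqref{eq:a+}. To
the terms of the second type, we apply Lemma~\ref{lem:decay} with $P=P_j$ and
$\be=\bk_{j'}-\bk_j$, noting that $\rho_{j'}\le\min(1,e^{\be\cdot\bx})$. To the
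last type, we apply it with $P=P_0$, taking $\be=\bk_1-\bk_2$ at $m_-$ and
$\be=\bk_1-\bk_3$ at $m_+$. These directions run along edges of $P_0$, and
$\rho_1\le\min(1,e^{\be\cdot\bx})$. Hence
\begin{equation}\label{eq:vdecay}
\|v(t)\|_{\calX(\nu)}\lesssim e^{-b_*t}\|f\|_n\quad\text{for all $t\ge0$.}
\end{equation}

\smallskip
\emph{Step 5. The initial value.}
By \eqref{eq:U} and \eqref{eq:v}, $v(0)-f=2\pd_X^2(Z/\tau)$, where
\[
Z=\sum_ie^{\theta_i}\phi_i-\tau\pd_X^{-1}h\,,\qquad
(\pd_Y-\pd_X^2)Z=\sum_ie^{\theta_i}\mG_i^-\phi_i-\tau U=0\,.
\]
Since $Z/\tau\in H^\infty_{m_0}$, we have $Z/\tau=\frac12\pd_X^{-2}(v(0)-f)$. This
belongs to $\calX(\nu)\subset\calX$ by \eqref{eq:vdecay}.
Lemma~\ref{lem:Liouville} gives $Z=0$, that is, $v(0)=f$. By uniqueness in
$L^2_{m_0}$, $v(t)=e^{t\mL_\mY}f$, and \eqref{eq:goal} is proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}\,\textup{(ii)}]
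Let $\a>0$ and $\nu\ge0$ be arbitrary. For $g\in C_0^\infty$, let
\[
\phi_i=\prod_{j\ne i}\mG_j^-\,\pd_Xg\,,\qquad U=\mG_i^-\phi_i\,,\qquad
h=\pd_X\sum_i\rho_i\phi_i\,.
\]
Define $v$ by \eqref{eq:v}. As in Step~3, $v(t)=e^{t\mL_\mY}f$ with
$f=U+2\pd_Xh\in C_0^\infty$. We have
$\tau U=(\pd_Y-\pd_X^2)(\tau\pd_X^{-1}h)$, and therefore \eqref{eq:Miura} holds.
Equivalently, $\tau^{-1}\pd_Xf=(\pd_Y+\pd_X^2)(h/\tau)$. Integrating against
$e^{\theta(\beta)}$, we have $\int fV(\beta)\,d\bx=0$. Moreover, \eqref{eq:g0}
holds with $h_j=\rho_jh$, so $g_0=\mG_1^-(\phi_1-\sum_jJ_jh_j)$. Thus
$\int f\widehat V(\beta)\,d\bx=0$ for $\Re\beta<\k_1$, and then for all $\beta$
by analyticity.

Now we translate $g$ to infinity in a direction in which $Y\to-\infty$ and
$z_{12}\to-\infty$. Then $\rho_1\to1$, and $w=m_-\cdot\bx$ eventually holds on the
support of $f$. By dominated convergence, $v(t)$, translated back, converges in
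$L^2_{m_-}$ to $e^{t\mL_0}\mathcal Dg$, where
$\mathcal D=\mG_1^+\mG_2^-\mG_3^-\pd_X$. Since
$\|v(t)\|_{\calX(\nu)}\ge\|v(t)\|_{L^2_{m_-}}$, the supremum in (ii) is at least
$\|e^{t\mL_0}\mathcal Dg\|_{L^2_{m_-}}/\|\mathcal Dg\|_{L^2_{m_-}}$. The symbol of
$\mathcal D$ is nonzero almost everywhere on $m_-+i\R^2$, so
$\mathcal DC_0^\infty$ is dense in $L^2_{m_-}$. Finally,
$\|e^{t\mL_0}\|_{B(L^2_{m_-})}=e^{-b_*t}$ by \eqref{eq:Omega}.
\end{proof}

\appendix
\section{Airy integrals with a pole}
\begin{lemma}\label{lem:Airy}
The following estimates hold uniformly in $\lambda_0\in\R$. If $\zeta\le1$, then
$|\mI|+|\pd_\zeta\mI|\lesssim\la\zeta\ra^{-1/4}$. If $\zeta>1$, then for $n=0,1$,
\[
\pd_\zeta^n\mI(\zeta,\lambda_0)
=\mathbf 1_{\{\lambda_0>-\sqrt\zeta\}}\,
\pd_\zeta^ne^{\zeta\lambda_0-\lambda_0^3/3}+O(\zeta^{n/2}e^{-\Lambda})\,.
\]
\end{lemma}
\begin{proof}
Let $\varphi=\Re(\zeta\lambda-\lambda^3/3)$. Suppose that $\zeta=-r^2\le-1$. We
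deform the path into the union of
\[
\{ir+se^{-i\pi/4}\mid s\le r/\sqrt2\}\,,\qquad\{s+ir/2\mid s\ge r/2\}
\]
and their complex conjugates. The two halves are joined at $+\infty$, so no pole
is crossed. On the first piece,
$\varphi=-rs^2+s^3/(3\sqrt2)\le-\frac56rs^2$ and
$|\lambda-\lambda_0|\gtrsim|\lambda|\gtrsim r$. On the second piece,
$\varphi\le-\frac34r^2s$ and $|\lambda-\lambda_0|\ge r/2$. Thus
$|\mI|+|\pd_\zeta\mI|\lesssim r^{-1/2}$. For $|\zeta|\le1$, we use the path with
$r=1$, on which $\varphi\le C-|\lambda|^3/C$.

Let $\zeta>1$. We move the path to the line $\lambda=-\sqrt\zeta+h+is$, $s\in\R$.
Here $h=-\zeta^{-1/4}/2$ if $\lambda_0>-\sqrt\zeta$, and $h=\zeta^{-1/4}/2$
otherwise. The pole is crossed exactly in the first case. On the line,
$|\lambda-\lambda_0|\ge\zeta^{-1/4}/2$ and
$\varphi\le-\Lambda+1-\sqrt\zeta s^2/2$. The estimate follows.
\end{proof}

\section{A quadratic inequality for Pl\"ucker coordinates}
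The tensor $\br$ of Section~\ref{sec:multi} is the standard classical $r$-matrix.
The following lemma reflects the fact that the associated Poisson bracket is
log-canonical in positive coordinates \cite{GSV}. We give a direct proof.
Inequalities between tensors are understood coefficientwise in the basis
$e_I\otimes e_J$.

\begin{lemma}\label{lem:Plucker}
If $\omega\in\bigwedge^N\R^M$ is decomposable and has nonnegative coefficients,
then $|\br(\omega\otimes\omega)|\le M(M-1)\,\omega\otimes\omega$.
\end{lemma}
\begin{proof}
We use the following known fact. Every such $\omega$ is a limit of positive
multiples of vectors $g_1\cdots g_n(e_1\wedge\dots\wedge e_N)$, where
$n=M(M-1)/2$ and each factor has the form $1+sE_{i+1,i}$ with $s>0$. Indeed, by a
theorem of Rietsch (see \cite[Theorem~1.1]{BK}), the subspaces with nonnegative
Pl\"ucker coordinates form the closure of the set of subspaces spanned by the
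first $N$ columns of a totally positive lower unitriangular matrix. Such a matrix
factors in this way (see \cite{FZ,Lu}).

Since $\br(e_I\otimes e_I)=0$, it suffices to show that each factor increases the
constant by at most $2$. Let $E=E_{i+1,i}$ and $H=E_{i+1,i+1}-E_{ii}$. On
$\bigwedge^N\R^M$, the matrix $E$ is nonnegative, $E^2=0$, and the factor acts as
$g=1+sE$. The matrix $H$ is diagonal with entries $0,\pm1$. A direct computation
gives
\[
[\br,\,E\otimes1+1\otimes E]=H\otimes E-E\otimes H\,,
\]
and the right side commutes with $E\otimes1+1\otimes E$. Using $gE=E$, we have
\[
\br(g\omega\otimes g\omega)=(g\otimes g)\br(\omega\otimes\omega)
+gH\omega\otimes sE\omega-sE\omega\otimes gH\omega\,.
\]
Here $|gH\omega|\le g\omega$ and $0\le sE\omega\le g\omega$. Hence
$|\br(\omega\otimes\omega)|\le C\,\omega\otimes\omega$ implies
$|\br(g\omega\otimes g\omega)|\le(C+2)\,g\omega\otimes g\omega$.
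\end{proof}

\end{document}
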